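# One gadget suffices: a short proof of the $(P_3,H)$-Arrowing dichotomy for 2-connected $H$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassan proved that $(P_3,H)$-Arrowing is coNP-complete for every 2-connected graph $H\neq K_3$, and is in P for $H=K_3$. We give a short, self-contained proof. The reduction starts from ordinary 3SAT and uses a single four-terminal gadget for variables, wires and clauses. No individual graph $H$ needs separate treatment in the hardness proof.

## 1. Introduction

Graphs are finite and simple. A *copy* of $H$ is a subgraph isomorphic to $H$, not necessarily induced, and $P_3$ is the path with two edges. We write $G\to(F,H)$ if every red/blue colouring of the edges of $G$ has a red copy of $F$ or a blue copy of $H$. For fixed $F$ and $H$, the problem *$(F,H)$-Arrowing* asks whether an input graph $G$ satisfies $G\to(F,H)$.

**Theorem** (Hassan [5]). *Let $H$ be a 2-connected graph. Then $(P_3,H)$-Arrowing is in P if $H=K_3$, and is coNP-complete otherwise.*

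### Previous work

Burr [1] proved that $(F,H)$-Arrowing is coNP-complete when each of $F$ and $H$ is 3-connected or a triangle. Weaker connectivity is harder to handle, because gluing two copies of $H$ along an edge can create further copies. Such unintended copies are also the main difficulty in the work of Gishboliner and Honest [4] on $H$-free edge deletion. Hassan [6] has since developed a computer search for gadgets in small arrowing problems.

The only previous proof of the full theorem known to me is the one in [5]. It introduces a graph invariant, the minimum edge pair linkage, and proves a lemma on gluing two copies of $H$ without creating a third. It then reduces from a bounded-occurrence version of 3SAT using:

- enforcers and signal extenders;
- three variable gadgets, one of them just for $K_4-e$;
- three clause gadgets, one of them just for $C_4$, and the other two with three subcases each.

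### What is new

The contribution is a simpler proof of the same theorem. Lemma 1 below replaces the invariant, the lemma on gluing along an edge, the signal extenders and all six variable and clause gadgets. Three observations make this possible.

1. **One constraint is enough.** The constraint "$a$, or $b$, or both $c$ and $d$" is a clause when $d$ is ignored. It duplicates a signal when $b$ is disabled.
2. **Unintended copies need not be prevented.** It is enough that three specified matchings meet them. This removes the exception $K_4-e$.
3. **A chain of duplicators does two jobs.** It supplies any number of occurrences of a literal, and it keeps the clauses far apart. So we need neither extenders nor a restricted version of 3SAT.

Several ingredients come from [5]: the reformulation by matchings, the use of enforcers to disable vertices, and the algorithm for $K_3$. So does the idea of gluing two copies of $H$ along an edge at a vertex of low degree. The enforcer construction in [5] extends an idea of Burr [1]. Everything we use from these papers is proved again here.

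We rely on three standard facts.

- 3SAT, with exactly three distinct literals in each clause, is NP-complete [3].
- A maximum-weight matching can be found in polynomial time [2]. This is used only for $K_3$.
- In a 2-connected graph, all degrees are at least 2 and any two edges lie on a common cycle.

## 2. Good matchings and the triangle

Call a matching of $G$ *good* if it contains an edge of every copy of $H$ in $G$. A matching *covers* the ends of its edges and *misses* all other vertices.

A colouring has no red $P_3$ exactly when its red edges form a matching. Hence

$$G\not\to(P_3,H)\quad\Longleftrightarrow\quad G\text{ has a good matching.}$$

Since $H$ is fixed, goodness can be checked in polynomial time. So $(P_3,H)$-Arrowing is in coNP.

Suppose $H=K_3$. Weight each edge of $G$ by the number of triangles containing it. A matching has at most one edge in each triangle, so its weight is the number of triangles in which it has an edge. Thus a good matching exists exactly when the maximum weight of a matching equals the number of triangles. This can be tested in polynomial time.

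**From now on, $H$ is a fixed 2-connected graph with $h\ge4$ vertices.** It remains to show that deciding whether a good matching exists is NP-hard.

## 3. The gadget

Our gadget is a graph in which some vertices are declared *open*. A matching of it is *admissible* if it is good and covers only open vertices.

**Lemma 1.** *There is a graph $D$ with a set of open vertices, including four distinct vertices $a,b,c,d$, such that:*

**(i)** *For each $t\in\{a,b,c\}$, some admissible matching $M_t$ covers $t$ and misses the other two of $a,b,c$. Moreover, $M_a$ misses $d$.*

**(ii)** *Every admissible matching that misses $a$ and $b$ covers both $c$ and $d$.*

*Proof.* Call an edge *dominating* if every vertex outside it is adjacent to one of its ends.

**Case 1: some edge $cd$ of $H$ is not dominating.** Let $u\notin\{c,d\}$ be adjacent to neither $c$ nor $d$, and let $a,b$ be two neighbours of $u$. Take $D=H$, with open vertices $a,b,c,d,u$. Here a matching is good exactly when it is nonempty, so (i) holds with

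$$M_a=\{ua\},\qquad M_b=\{ub\},\qquad M_c=\{cd\}.$$

The only edge within $\{u,c,d\}$ is $cd$, which gives (ii).

**Case 2: every edge of $H$ is dominating.** Let $u$ be a vertex of minimum degree, and let $a,p$ be two of its neighbours. The graph $H-u$ is connected and has at least three vertices. So one of $a,p$, say $p$, has a neighbour $b\notin\{u,a,p\}$.

Take a second copy $H'$ of $H$, and identify $u$, $a$ and the edge $ua$ with their counterparts in $H'$. Call the result $D$. Let $d$ and $c$ be the counterparts in $H'$ of $p$ and $b$, respectively. The open vertices are the six shown below. There may be further edges within $H$ and within $H'$.

```
b --- p --- u --- d --- c        H  contains a, u, p, b
            |                    H' contains a, u, d, c
            a
```

For (ii), consider an admissible matching that misses $a$ and $b$. It needs an edge of $H$, and the only possibility is $up$. It also needs an edge of $H'$. As $u$ is now taken, the only possibility is $dc$.

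For (i), take

$$M_a=\{ua\},\qquad M_b=\{bp,\ ud\},\qquad M_c=\{up,\ dc\}.$$

These cover and miss the required vertices. Each contains an edge of $H$, an edge of $H'$, and one of $ua,up,ud$. So it suffices to show that **any other copy $Z$ of $H$ in $D$ contains all three edges $ua,up,ud$.**

Such a $Z$ has vertices in both $H-\{u,a\}$ and $H'-\{u,a\}$, and $D$ has no edges between these two sides. An edge of $Z$ within one side would therefore not be dominating in $Z$. Hence $Z-\{u,a\}$ has no edges, and each of its vertices has exactly the two neighbours $u,a$ in $Z$.

Thus $H$ has minimum degree 2. By the choice of $u$, its only neighbours in $D$ are $a,p,d$. Since $h\ge4$, it follows that $V(Z)=\{a,p,u,d\}$ and that $Z$ contains the 4-cycle $a\,p\,u\,d$.

Finally, $a\,p\,u$ is now a triangle of $H$. So $Z$ also has a triangle, and its 4-cycle has a chord. As $pd$ is not an edge of $D$, that chord is $ua$. ∎

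## 4. Gluing at vertices

Let $G$ be a union of edge-disjoint graphs, called *pieces*, with each vertex in at most two pieces. The *skeleton* is the multigraph with one node for each piece and, for each shared vertex, one edge joining the two pieces that contain it. Two parallel edges count as a cycle of length 2.

**Lemma 2.** *If the skeleton has no cycle of length at most $h$, then a matching of $G$ is good if and only if its restriction to every piece is good.*

*Proof.* It suffices to show that each copy of $H$ lies in one piece. If a copy has edges in two pieces, it contains a cycle with edges in two pieces, and this cycle has length at most $h$. Walk around it. The changes of piece occur at distinct shared vertices, so they trace a nonempty closed trail of length at most $h$ in the skeleton. This trail contains a cycle, a contradiction. ∎

The next lemma lets us disable vertices. It is the enforcer construction of [5].

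**Lemma 3.** *There is a graph $B$ with a vertex $r$ such that $B$ has a good matching and every good matching of $B$ covers $r$.*

*Proof.* The graph $K_{2h}$ has no good matching: deleting one end of each matching edge leaves a clique on at least $h$ vertices with no matching edge. Add the edges of $K_{2h}$ one at a time to the edgeless graph. At some step we have a graph $W$ and a non-edge $st$ such that $W$ has a good matching but $W+st$ does not. Every good matching of $W$ covers $s$ or $t$, since otherwise adding $st$ to it would give a good matching of $W+st$.

If every good matching of $W$ covers $s$, take $B=W$ and $r=s$.

Otherwise, let $N$ be a good matching of $W$ that misses $s$. Form $B$ by arranging $h+1$ copies of $W$ in a ring, identifying $t$ in each copy with $s$ in the next. The copies of $N$ together form a matching, which is good by Lemma 2. In any good matching of $B$, each of the $h+1$ pieces covers a shared vertex with one of its own edges. No vertex is covered twice, so all $h+1$ shared vertices are covered. Let $r$ be any of them. ∎

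To *block* a vertex, we take a new copy of $B$ and identify its vertex $r$ with that vertex.

## 5. The reduction

Let $\varphi$ be a 3SAT formula with $n$ variables and clauses $C_1,\dots,C_m$. Build a graph $G$ as follows.

1. For each of the $2n$ literals $\ell$, take a *chain* of copies $D(\ell,1),\dots,D(\ell,hm)$ of $D$, called *links*. Identify the vertex $c$ of each link with the vertex $a$ of the next.
2. For each variable $x$, identify the vertices $a$ of $D(x,1)$ and $D(\neg x,1)$.
3. For each clause $C_j=\ell_1\vee\ell_2\vee\ell_3$, take one more copy of $D$, the *clause copy*. Identify its vertices $a,b,c$ with the vertices $d$ of $D(\ell_1,hj)$, $D(\ell_2,hj)$, $D(\ell_3,hj)$, respectively.
4. Block all non-open vertices in every copy of $D$. Also block the vertex $b$ of every link.

The graphs $D$ and $B$ depend only on $H$, so $G$ has size $O(nm)$ and can be built in polynomial time.

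**Lemma 2 applies.** Take the copies of $D$ and $B$ as pieces. They are edge-disjoint, and each vertex lies in at most two of them. In the skeleton, the copies of $B$ are leaves and the links form one path for each variable. The clause copies are adjacent only to links, and their points of attachment on any one path are at least $h$ apart. A cycle in the skeleton must pass through a clause copy and then follow a path from one point of attachment to another. Its length therefore exceeds $h$.

**If $\varphi$ is satisfiable, then $G$ has a good matching.** Fix a satisfying assignment and choose:

- a good matching in each copy of $B$;
- $M_a$ in every link of a true literal;
- $M_c$ in every link of a false literal;
- $M_t$ in each clause copy, where $t\in\{a,b,c\}$ is attached to a true literal.

We use (i) to check that no shared vertex is covered twice.

- A blocked vertex is covered only by its copy of $B$.
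- Consecutive links use the same matching, which covers only one of $a$ and $c$.
- The vertex shared by $D(x,1)$ and $D(\neg x,1)$ is covered only by the link of the true literal.
- A clause copy covers just one of its vertices $a,b,c$. That vertex is the vertex $d$ of a link using $M_a$, and $M_a$ misses $d$.

So the union is a matching, and it is good by Lemma 2.

**If $G$ has a good matching $M$, then $\varphi$ is satisfiable.** Say that a piece covers or misses a vertex if the restriction of $M$ to that piece does. By Lemma 3, each blocked vertex is covered by its copy of $B$. So $M$ restricts to an admissible matching in every copy of $D$, and every link misses its vertex $b$.

Set $x$ to true if and only if $D(x,1)$ covers its vertex $a$. By step 2, the first link of every false literal then misses $a$. By (ii), this link covers $c$ and $d$, so the next link also misses its vertex $a$. By induction, every link of a false literal covers its vertex $d$.

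If some clause had three false literals, its clause copy would therefore miss all of $a,b,c$. This contradicts (ii), so the assignment satisfies $\varphi$.

Hence $\varphi$ is satisfiable if and only if $G\not\to(P_3,H)$. Together with Section 2, this proves the theorem. ∎
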